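# Weak Disorder and the Larkin Length in the Random Alberti–Müller Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the sharp-interface Alberti–Müller (or Ohta–Kawasaki) functional in $\mathbb R^n$, with a random weight which oscillates on the scale of the lamellar pattern. We prove that a weight of small contrast $\eta$ lowers the ground state energy per unit volume by an amount comparable to $\eta^{4/3}$ if $n=1$, to $\eta^{8/5}$ if $n=2$, to $\eta^2|\log\eta|$ if $n=3$, and to $\eta^2$ if $n\ge4$. In dimensions one and two we also identify the mesoscale created by the disorder. Ground states are close to periodic lamellae below the length $\eta^{-2/3}$, respectively $\eta^{-2/5}$, and are not close to them above it. No ansatz is made on the competitors. The proof combines a quantitative rigidity estimate with a bound on the metric entropy of patterns of low energy.

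**keywords:** stochastic homogenization, non-convex functionals, pattern formation, pinning, chaining

**MSC classification:** 35B27, 49J45, 60H25, 82B44

## 1. Introduction

The purpose of this paper is to find out what a random medium does to a periodic pattern created by a non-convex energy, when the medium and the pattern vary on the same scale.

The model problem goes back to Müller [Mü] and Alberti–Müller [AM]. They showed that minimizers of $\int\varepsilon^2v''^2+W(v')+a(x)v^2$, with $W$ a double-well potential, look locally like periodic sawtooth functions. Berlyand, Sandier and Serfaty [BSS] let the weight oscillate randomly on the scale of the teeth. Extending the theory of Dal Maso and Modica [DM] by means of Young measures on micropatterns, they reduced the minimal energy to a sharp-interface cell problem on the whole line. The value of this cell problem and the shape of its minimizers were left undetermined.

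We consider the cell problem in any dimension. A field $v\in L^2(A;\mathbb R^n)$ is *admissible* if $u=\operatorname{div}v$ belongs to $BV(A;\{\pm1\})$, and its energy is

$$E_\eta(v,A)=\frac23|Du|(A)+\int_A(1+\eta\,\xi(x))\,|v|^2\,dx. \tag{1.1}$$

Here $\xi$ is a bounded centered random field, and the constant $2/3$ is a choice of units. For $n=1$ this is the functional of [BSS]. For $n\ge2$, minimizing over $v$ with $u$ fixed gives the sharp-interface Ohta–Kawasaki energy [OK] of a symmetric diblock copolymer in a random dielectric.

Let $q$ be the sawtooth function defined by $q(t)=t$ for $|t|\le1$ and $q(t+2)=-q(t)$. We call *lamellar* the fields

$$x\mapsto q(\theta(x))N,\qquad \theta(x)=N\cdot x+s,\quad |N|=1,\quad s\in\mathbb R .$$

When $\eta=0$ they have energy $1$ per unit volume. We write $\alpha(\eta)$ for the minimal energy per unit volume.

For $n\ge2$, even the case $\eta=0$ was long open. Alberti, Choksi and Otto [ACO] proved that the energy is uniformly distributed. Stripes were obtained in thin domains [MS] and for rapidly decaying kernels [DR]. The global minimality of lamellae for the isotropic Ohta–Kawasaki energy is the subject of the recent paper of Reggiani [R]. The value $\alpha(0)=1$ reappears below as a by-product, and we make no claim on it.

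For $\eta>0$ there is a prediction, based on the argument of Larkin [L] and Imry–Ma [IM]. Rotating the layers costs nothing, so they resist only compression and bending. Displacing them by a fraction of a period, in a box of width $\ell$ and height $\ell^2$, should therefore cost $\ell^{-4}$ per unit volume. By the central limit theorem it should gain $\eta\,\ell^{-(n+1)/2}$. See [FL] for $n=1$, and [RT] for smectics in random media.

Rigorous forms of this argument exist for spin systems [AW, DHP, DW], where the order parameter and its stiffness are built into the model. In (1.1) the layers, their direction and their elasticity all have to be derived. One must also exclude that dislocations, grain boundaries, droplets, or a choice of direction adapted to the noise do better than the prediction.

Our main result (Theorem 1) is that, for small $\eta$,

$$c\,\gamma\le 1-\alpha(\eta)\le C\gamma,\qquad
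\gamma=\begin{cases}\eta^{4/3}&n=1,\\ \eta^{8/5}&n=2,\\ \eta^2|\log\eta|&n=3,\\ \eta^2&n\ge4.\end{cases} \tag{1.2}$$

Thus the quadratic small-contrast expansion, familiar from linear homogenization, fails exactly in dimensions $n\le3$. Theorem 2 shows that ground states are nearly lamellar below the length

$$\lambda=\gamma^{-1/2}\quad(n=1),\qquad \lambda=\gamma^{-1/4}\quad(n\ge2), \tag{1.3}$$

and that for $n\le2$ this order is lost beyond $\lambda$. To our knowledge these laws had not been proved for a model in which the pattern forms spontaneously. We do not identify the constants in (1.2), and for $n\ge3$ we bound the coherence length only from below.

The difficult part is the lower bound on $\alpha$. A rigidity estimate, in the spirit of [FJM], converts any competitor into a complex phase field of small energy, of the kind introduced for smectics by de Gennes [dG]. We then count these fields. They nearly solve a Schrödinger-type equation, so they can be reconstructed from their traces on widely spaced hyperplanes. On each hyperplane they nearly lie in the low spectrum of a magnetic Laplacian, whose size is bounded independently of the magnetic field. This is why defects never have to be located. Chaining [T], which is also used in [DW], turns the count into a bound on the correlation with $\xi$.

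The paper is organized as follows. Section 2 contains the abstract estimate for phase fields, and Section 3 the rigidity estimate. In Section 4 we apply both to (1.1), construct matching competitors, and identify the mesoscale.

## 2. Abstract setting

### 2.1. The random field

We assume the following.

i) The field $\xi$ is measurable and stationary under the translations of $\mathbb R^n$, with $|\xi|\le1$ and $\mathbb E\xi=0$.

ii) It has a finite range of dependence.

iii) The spectral density $S(\omega)=\int\mathbb E[\xi(0)\xi(x)]e^{-i\omega\cdot x}dx$ is positive at $\pi e$, for some unit vector $e$.

The function $S$ is nonnegative and real analytic. Hence, for a nonzero field, iii) can fail only for a discrete set of dilations of $\xi$.

Constants $c,C$ depend only on $n$ and the law of $\xi$. We write $\langle f\rangle_A$ for the average of $f$ on $A$, and $Q_R=(0,R)^n$. Splitting space into finitely many families of independent cubes and using Hoeffding's inequality, we have for real compactly supported $f$

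$$\mathbb P\Big(\Big|\int\xi f\Big|>s\|f\|_{L^2}\Big)\le2e^{-cs^2}. \tag{2.1}$$

### 2.2. Phase fields

Let $\mathbb T=(\mathbb R/L\mathbb Z)^n$, with $L$ an even integer, and let $\|f\|^2=\langle|f|^2\rangle_{\mathbb T}$. We write $x=(x',t)$. Fix a real function $h\in C_c^\infty(\mathbb R^{n-1})$ such that

$$h(k)=\sqrt{\pi^2-|k|^2}\quad\text{for }|k|^2\le\pi^2\Big(1-\frac1{4n}\Big).$$

When $n=1$ the variables $x'$ and $k$ are absent, and $h=\pi$.

**Definition 1.** For $g>0$, the class $\mathcal K_g$ consists of the $\psi\in C^1(\mathbb T;\mathbb C)$ with $|\psi|\le1$ which have the following property. There exist $k\in C^1(\mathbb T;\mathbb R^{n-1})$ with $|k|\le\pi$, and a function $d$ constant on the unit lattice cubes, such that

$$|\nabla'\psi-ik\psi|+|\partial_t\psi-ih(k)\psi|+|\nabla'k|\le d,\qquad\|d\|^2\le g. \tag{2.2}$$

Let $H=h(-i\nabla')$. This is a bounded self-adjoint operator acting in the variable $x'$.

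**Lemma 2.1.** *If $\psi\in\mathcal K_g$, then $\|(\partial_t-iH)\psi\|\le C\sqrt g$.*

*Proof.* The operator $H$ is the convolution in $x'$ with a Schwartz function $\check h$, and $h(k)=\int\check h(y)e^{-ik\cdot y}dy$. For $y\in\mathbb R^{n-1}$, differentiate $e^{isk(x)\cdot y}\psi(x'-sy,t)$ in $s$. By (2.2),

$$|\psi(x'-y,t)-e^{-ik(x)\cdot y}\psi(x)|\le(|y|+|y|^2)\int_0^1d(x'-sy,t)\,ds .$$

Integrating against $|\check h|$ gives $\|H\psi-h(k)\psi\|\le C\|d\|$, and the lemma follows from (2.2). ∎

### 2.3. Counting phase fields

Set $\varphi(s)=\min(s,s^3)$, and note that $\varphi(s)\le s^2$.

**Lemma 2.2.** *Let $(f_i)$ be an orthonormal basis of a Hilbert space, and let $m\ge1$. Let $s_i\ge0$ satisfy $\#\{i:s_i\le s\}\le A(1+(Ls)^m)$ for all $s>0$. For $\ell\ge1$ and $\varepsilon>0$, the set*

$$\Big\{a=\sum a_if_i:\ \|a\|\le\pi,\ \ \sum\varphi(\ell s_i)|a_i|^2\le\varepsilon^2\Big\}$$

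*has a $2\varepsilon$-net, made of finite combinations of the $f_i$, whose cardinality has logarithm at most $CA\big((L/\ell)^m+\log(2+1/\varepsilon)\big)$.*

*Proof.* The coordinates with $\ell s_i\ge1$ have total norm at most $\varepsilon$. The others lie in the ellipsoid with semi-axes

$$\sigma_i=\sqrt2\max\{\varepsilon,\min(\pi,\varepsilon(\ell s_i)^{-3/2})\},$$

which contains the ball of radius $\varepsilon$. Comparing volumes, this ellipsoid has an $\varepsilon$-net with at most $\prod(3\sigma_i/\varepsilon)^2$ points. Finally,

$$\sum_{\ell s_i<1}\log\frac{3\sigma_i}\varepsilon\le C\sum_{0\le j\le C\log(2+1/\varepsilon)}\#\{i:\ell s_i\le2^{-j}\},$$

and the hypothesis gives the result. ∎

We will take for $s_i^2$ the eigenvalues of $-(\nabla'-ik^*)^2$ on $(\mathbb R/L\mathbb Z)^{n-1}$, where $k^*$ is smooth and real. The diamagnetic inequality [S] states that the heat kernel of this operator is dominated in modulus by the heat kernel of the Laplacian. Therefore, uniformly in $k^*$,

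$$\#\{i:s_i\le s\}\le C\operatorname{Tr}e^{\Delta'/s^2}\le C\big(1+(Ls)^{n-1}\big). \tag{2.3}$$

**Proposition 2.1.** *Let $0<g\le1/2$, and let $J$ be the least integer with $16^Jg\ge1$. If $L$ is a large enough multiple of $4^J$, there are finite sets $\mathcal C_0,\dots,\mathcal C_J\subset L^2(\mathbb T)$ such that*

$$\log\#\mathcal C_j\le C\,2^{-j(n+1)}L^n,\qquad \sum_{j=0}^J16^{-j}\operatorname{dist}(\psi,\mathcal C_j)^2\le Cg\quad\text{for all }\psi\in\mathcal K_g. \tag{2.4}$$

*Proof.* Assume first that $n\ge2$. For $\tau\in\{0,\dots,4^J-1\}$, let $\Sigma_j$ be the union of the slices $\{t\in\tau+4^j\mathbb Z\}$. Let $\|\cdot\|_j$ be the normalized $L^2$ norm on $\Sigma_j$.

*Step 1: reconstruction from slices.* Given a function $a$ on $\Sigma_j$, define $I_ja$ on $\mathbb T$ as follows. If $t_0<t_1$ are consecutive slices and $t=(1-s)t_0+st_1$, then

$$I_ja(t)=(1-s)e^{i(t-t_0)H}a(t_0)+s\,e^{i(t-t_1)H}a(t_1).$$

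By unitarity and convexity, $\|I_ja\|\le\|a\|_j$.

Let $f=\partial_t(e^{-itH}\psi)$ on $[\tau,\tau+L]$. By Lemma 2.1, $\|f\|\le C\sqrt g$. The derivative of $e^{-itH}I_j\psi$ is $A_jf$, where $A_j$ denotes averaging in $t$ between consecutive slices of $\Sigma_j$. Since $I_j\psi-I_{j+1}\psi$ vanishes on $\Sigma_{j+1}$,

$$\|\psi-I_0\psi\|\le\|f\|,\qquad\|I_j\psi-I_{j+1}\psi\|\le4^{j+1}\|(A_j-A_{j+1})f\| .$$

The differences $(A_j-A_{j+1})f$ are orthogonal. Young's inequality for sequences then gives, for every $\tau$,

$$\sum_j16^{-j}\|\psi-I_j\psi\|^2\le Cg. \tag{2.5}$$

*Step 2: choice of the slices.* Write $\ell=2^j$, and let $\hat k(\omega,t)$ be the Fourier coefficients of $k$ in $x'$. Set $\rho_j=\|(\nabla'-ik)\psi\|_j$. Let $\kappa_j^2$ be the average, over the slices of $\Sigma_j$, of

$$\ell^{-2}\sum_\omega\varphi(\ell|\omega|)\,|\hat k(\omega,t)|^2 .$$

We have $\sum_j4^{-j}\varphi(2^j|\omega|)\le C|\omega|^2$. Averaging over $\tau$ and using (2.2), we find a $\tau$ for which $\sum_j(\kappa_j^2+4^{-j}\rho_j^2)\le Cg$.

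Let $\sigma_j$ be the least number of the form $2^i\sqrt{g/(J+1)}$, $i\ge0$, which is at least $\kappa_j+2^{-j}\rho_j$. Then $\sum\sigma_j^2\le Cg$. The number of possible values of $(\tau,\sigma_j)$ is bounded independently of $L$.

*Step 3: nets on the slices.* Fix $j$, $\tau$ and $\sigma_j$. There are $L/\ell^2$ slices, so Lemma 2.2 applies on $\Sigma_j$ with $m=n-1$ and $A=CL/\ell^2$.

Applied to the Laplacian, it gives a net which contains a smooth real $k^*$ with $\|k-k^*\|_j\le C\ell\sigma_j$. Since $|\psi|\le1$, it follows that

$$\|(\nabla'-ik^*)\psi\|_j\le C\ell\sigma_j .$$

We apply the lemma again, now to $-(\nabla'-ik^*)^2$, using (2.3) and $\varphi(s)\le s^2$. This gives a net, depending only on $k^*$, which contains some $a$ with $\|\psi-a\|_j\le C\ell^2\sigma_j$.

Let $\mathcal C_j$ consist of all the functions $I_ja$ obtained in this way, as $\tau,\sigma_j,k^*$ and $a$ vary. Then

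$$\log\#\mathcal C_j\le C\frac L{\ell^2}\Big(\Big(\frac L\ell\Big)^{n-1}+C(g)\Big),\qquad \operatorname{dist}(\psi,\mathcal C_j)\le\|\psi-I_j\psi\|+C4^j\sigma_j .$$

With (2.5), this proves (2.4) for large $L$.

If $n=1$, the function $e^{-i\pi t}\psi$ has derivative of norm at most $\sqrt g$. We treat it as $k$ was treated in Steps 2 and 3, on the single circle $\mathbb T$, with $m=1$ and $\ell=4^j$. This gives (2.4) directly. ∎

### 2.4. Correlation with the noise

Let $F=q^2$, which is Lipschitz and $2$-periodic. Define a Lipschitz function $\Phi$ on $\mathbb C$ by $\Phi(re^{i\pi\theta})=rF(\theta)$ for $r\ge0$. Set

$$X(\psi)=\langle\xi\,\Phi(\psi)\rangle_{Q_{L/2}} .$$

**Lemma 2.3.** *Let $\mathcal C_0,\dots,\mathcal C_J\subset L^2(\mathbb T)$ be deterministic sets with $\log\#\mathcal C_j\le h_j^2L^n$, where $J$ and $h_j>0$ do not depend on $L$. Almost surely, for all large $L$ and all $\psi$ with $|\psi|\le1$,*

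$$|X(\psi)|\le C\Big(\varepsilon_0+\sum_{j<J}(h_j+h_{j+1})(\varepsilon_j+\varepsilon_{j+1})+h_J(1+\varepsilon_J)\Big),\qquad\varepsilon_j=\operatorname{dist}(\psi,\mathcal C_j).$$

*Proof.* We use (2.1), a union bound and the Borel–Cantelli lemma. Almost surely, for large $L$, we have

$$|X(a)-X(b)|\le C(h_j+h_{j+1})\|a-b\|\quad\text{for all }a\in\mathcal C_j,\ b\in\mathcal C_{j+1},$$

and $|X(a)|\le Ch_J\|a\|$ for all $a\in\mathcal C_J$. Now telescope along the points $\psi_j\in\mathcal C_j$ nearest to $\psi$, and note that $|X(\psi)-X(\psi_0)|\le C\varepsilon_0$. ∎

Define

$$\Psi(g)=g^{1/4},\quad g^{3/8},\quad\sqrt{g|\log g|},\quad\sqrt g\qquad\text{for }n=1,\ \ n=2,\ \ n=3,\ \ n\ge4\text{ respectively}.$$

**Proposition 2.2.** *Let $g$ and $J$ be as in Proposition 2.1. Almost surely, for all large multiples $L$ of $4^J$, we have $\sup_{\psi\in\mathcal K_g}|X(\psi)|\le C\Psi(g)$.*

*Proof.* Lemma 2.3, (2.4) and the Cauchy–Schwarz inequality give

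$$|X(\psi)|\le C\sqrt g\,\Big(\sum_{j\le J}2^{j(3-n)}\Big)^{1/2}+C2^{-J(n+1)/2},$$

and $2^J$ is comparable to $g^{-1/4}$. ∎

## 3. Rigidity of lamellae

This section is deterministic. We consider functions $\phi$ such that $\Delta\phi=u\in BV_{\rm loc}$ takes the values $\pm1$, and we set

$$p=\nabla\phi,\qquad r=|p|,\qquad\nu=p/r,\qquad M=D^2\phi .$$

The field $p$ belongs to $W^{1,s}_{\rm loc}$ for every finite $s$, so it is continuous. Moreover $r>0$ a.e., because $M=0$ a.e. on $\{p=0\}$.

In an orthonormal frame beginning with $\nu$, write

$$M=\begin{pmatrix}a&\beta^T\\ \beta&B\end{pmatrix},\qquad b=\operatorname{tr}B,\qquad u=a+b .$$

The bending of the level sets of $\phi$ is measured by

$$W(p)^2:=\sum_{i<j}|p_i\nabla p_j-p_j\nabla p_i|^2=r^2(|\beta|^2+|B|^2)=r^4|\nabla\nu|^2 .$$

### 3.1. An energy identity

For $\rho\in\{1,\sqrt2\}$ let

$$y_\rho(r)=s-\frac{s^3}3\quad\text{with }s=\min(r,\rho),\qquad Y_\rho=y_\rho(r)\,\nu .$$

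Then $|Y_\rho|\le2/3$. We define the nonnegative measure

$$\Lambda=\Big(\frac23|Du|+Y_{\sqrt2}\cdot Du\Big)+\Big(\frac{W(p)^2}{1+r^3}+(r^2-1)_+\Big)dx .$$

Since $\frac23-r+\frac13r^3=\frac13(r-1)^2(r+2)$, we have

$$\Lambda\ge c\min\{1,(r-1)^2\}\,|Du|. \tag{3.1}$$

**Proposition 3.1.** *If $\phi$ is defined on $\mathbb T$, then*

$$\Lambda(\mathbb T)\le C\Big(\frac23|Du|(\mathbb T)+\int_{\mathbb T}r^2-L^n\Big).$$

The fields $Y_\rho$ play the role of the entropies of [JK]. The null Lagrangians in the proof are familiar from the regularity theory of the $p$-Laplacian, see [DPZZ].

*Proof.* Fix $\rho$, write $y=y_\rho$, and let $\mu=y/r-y'$. Then $\operatorname{div}Y_\rho=y'u+\mu b$. Since $u^2=1$,

$$u\operatorname{div}Y_\rho=y'+\mu(ab+b^2).$$

By smooth approximation, $\operatorname{div}(up-Mp)=u^2-|M|^2$. Hence, for a Lipschitz function $G$,

$$\operatorname{div}\big(G(r)(up-Mp)\big)=(2G+rG')(ab-|\beta|^2)+G\,(b^2-|B|^2).$$

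We choose

$$G=\frac{r^2}6\quad(r\le\rho),\qquad G=\frac1{r^2}\Big(\frac{\rho^4}6+y(\rho)(r-\rho)\Big)\quad(r\ge\rho),$$

so that $2G+rG'=\mu$. On $\{r=\rho\}$ we have $\nabla r=M\nu=0$ a.e., and the formulas hold there with right derivatives. Subtracting the two identities and integrating,

$$-\int Y_\rho\cdot Du=\int u\operatorname{div}Y_\rho=\int y'+\int\Big(\mu|\beta|^2+(\mu-G)b^2+G|B|^2\Big).$$

Now $\mu-G$ equals $r^2/2$ for $r<\rho$ and $\rho^2(1-\rho^2/2)/r^2$ for $r\ge\rho$. Both are nonnegative. So the last integrand is at least $GW^2/r^2\ge cW^2/(1+r^3)$. As $y'=(1-r^2)\mathbf 1_{r<\rho}$, we obtain

$$\frac23|Du|(\mathbb T)+\int r^2-L^n\ \ge\ \int\Big(\frac23|Du|+Y_\rho\cdot Du\Big)+c\int\frac{W^2}{1+r^3}+\int_{\{r\ge\rho\}}(r^2-1).$$

All three terms on the right are nonnegative. We conclude by adding the inequalities for $\rho=1$ and $\rho=\sqrt2$. ∎

### 3.2. Local rigidity

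Since $q$ is odd, the parameters $(N,\theta)$ and $(-N,-\theta)$ describe the same lamellar field.

**Lemma 3.1.** *Suppose that two lamellar fields differ by $\varepsilon$ in $L^1(B_\rho(x_0))$. After possibly replacing $(N_2,\theta_2)$ by its opposite, we have*

$$|N_1-N_2|+\operatorname{dist}(\theta_1(x_0)-\theta_2(x_0),4\mathbb Z)\le C(\rho)\,\varepsilon .$$

*Proof.* We may assume that $\rho\le1/2$ and that $\varepsilon$ is small. Both fields are affine on some ball of radius $\rho/4$ inside $B_\rho(x_0)$. On this ball their values, and their gradients $q'(\theta_i)N_i\otimes N_i$, differ by $O(\varepsilon)$. So the slopes $q'(\theta_i)=\pm1$ agree, and $N_1=N_2+O(\varepsilon)$ after the change of sign. Finally, $q(\theta)$ and $q'(\theta)$ determine $\theta$ modulo $4$, with slope $\pm 1$ on each branch. ∎

**Proposition 3.2.** *Let $R_0=\sqrt n+1$. There is $R_1=R_1(n)$ such that, for any $\phi$ as above on $B_{R_1}$, some lamellar field $p^*$ satisfies*

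$$\|p-p^*\|_{L^1(B_{R_0})}\le C\,\Lambda(B_{R_1})^{1/2}.$$

*Proof.* Let $\varepsilon=\Lambda(B_{R_1})^{1/2}$. Since $r^2\le1+(r^2-1)_+$, the estimate is trivial unless $\varepsilon$ is small.

*Step 1: compactness.* We claim that, given $\delta>0$, if $R_1$ is large and $\varepsilon$ is small, then $|p-p^0|\le\delta$ on $B_{R_0+2}$ for some lamellar $p^0$.

When $\varepsilon\le1$, elliptic estimates bound $p$ locally in every $W^{1,s}$. For a cutoff function $\zeta$,

$$\frac23\int\zeta\,|Du|\le\int\zeta\,d\Lambda+\int u\operatorname{div}(\zeta Y_{\sqrt2}),$$

so $|Du|$ is locally bounded as well.

Consider a sequence with $R_1\to\infty$ and $\varepsilon\to0$. Along a subsequence, $p$ converges locally uniformly and weakly in $W^{1,2}_{\rm loc}$, and $u$ converges in $L^1_{\rm loc}$. By lower semicontinuity, the limit satisfies $r\le1$ and $W=0$ on $\mathbb R^n$. It also satisfies $\frac23|Du|+Y_{\sqrt2}\cdot Du=0$, so $Du$ is supported in $\{r=1\}$.

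Near a point where $r>0$, the direction $\nu$ is constant and $M=u\,\nu\otimes\nu$. Near a point where $r=0$, the function $u$ is constant, so $p$ is analytic. There $p$ is parallel to a fixed unit vector $N$, with $M=uN\otimes N$, on an open subset and hence on a whole neighborhood.

Thus $uM$ is locally constant, and $p=f(N\cdot x)N$ on $\mathbb R^n$. Here $|f|\le1$, $|f'|=1$, and $f'$ jumps only where $|f|=1$. So $f$ is a translate of $q$, which proves the claim.

We fix $\delta$ small below, depending only on $n$.

*Step 2: away from the zeros of $p^0$.* Let $\mathcal B\subset B_{R_0+1}$ be a small ball of fixed radius on which $c\le r\le2$. By Poincaré's inequality there is a unit vector $N$ with $\|\nu-N\|_{L^2(\mathcal B)}\le C\varepsilon$. Also,

$$\nabla r=M\nu=u\nu+O(W).$$

The function $\vartheta=u(r-1)$ satisfies $D\vartheta=u\nabla r\,dx+(r-1)Du$. By (3.1) and the Cauchy–Schwarz inequality, $|D\vartheta-N\,dx|(\mathcal B)\le C\varepsilon$. Hence, for some $s$,

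$$\|\vartheta-(N\cdot x+s)\|_{L^1(\mathcal B)}\le C\varepsilon .$$

Now $r=1-|\vartheta|+2(r-1)_+$ and $\int_{\mathcal B}(r-1)_+\le\varepsilon^2$. So $p=r\nu$ is within $C\varepsilon$ of $(1-|N\cdot x+s|)N$ in $L^1(\mathcal B)$. Since $|\vartheta|\le1$, we have $|N\cdot x+s|\le2$ on $\mathcal B$. This field therefore coincides on $\mathcal B$ with the lamellar field $q(1+N\cdot x+s)N$.

*Step 3: near the zeros of $p^0$.* Take the origin at such a zero. Up to a rotation and a change of sign of $\phi$, we have $p^0=x_1e_1$ on $B_1$.

On $B_{1/2}$ we have $r\le3/4$, so $|Du|(B_{1/2})\le C\varepsilon^2$ by (3.1). Thus $u$ is constant in $B_{1/2}$ outside a set of measure $C\varepsilon^2$. The constant is $1$, because $p$ is close to $p^0$.

Subtract from $p$ the gradient of the Newtonian potential of $(u-1)\mathbf 1_{B_{1/2}}$. This gradient is $O(\varepsilon)$ in $H^1(B_{1/2})$ and $O(\varepsilon^{2/n})$ uniformly. We obtain a gradient field $\tilde p$ with divergence $1$, hence with harmonic components. For small $\varepsilon$ it satisfies

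$$\|\tilde p-x_1e_1\|_{C^1(B_{1/4})}\le C\delta,\qquad\|W(\tilde p)\|_{L^2(B_{1/4})}\le C\varepsilon .$$

We may therefore use $(\tilde p_1,x_2,\dots,x_n)$ as coordinates on a cube $(-a_0,a_0)^n$, where $a_0=1/(8\sqrt n)$. For $j\ge2$, the function $f=\tilde p_j/\tilde p_1$ satisfies $\tilde p_1^2|\nabla f|\le W(\tilde p)$. We use the elementary Hardy inequality

$$\int_0^{a_0}s\,|f-c|\,ds\le C\int_0^{a_0}s^2|f'|\,ds+C\int_{a_0/2}^{a_0}|f-c|\,ds$$

in the first coordinate, together with Poincaré's inequality on $\{a_0/2<\pm\tilde p_1<a_0\}$. They give constants $c_\pm$ such that $\tilde p_j-c_\pm\tilde p_1$ is $O(\varepsilon)$ in $L^1$ on the half cube $\{\pm\tilde p_1>0\}$.

Test the harmonic function $\tilde p_j-c_-\tilde p_1$ against $\Delta\zeta$, for a fixed bump function $\zeta\ge0$ at the origin. We find

$$(c_+-c_-)\int(\tilde p_1)_+\Delta\zeta=O(\varepsilon).$$

The integral equals $\int_{\{x_1=0\}}\zeta+O(\delta)$, so $c_+-c_-=O(\varepsilon)$.

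Doing this for every $j\ge2$, we obtain a unit vector $N$ such that $(I-N\otimes N)\tilde p$ is $O(\varepsilon)$ in $L^1(B_{a_0/2})$. This field is harmonic, so it is $O(\varepsilon)$ in $C^1(B_{a_0/4})$. The matrix $\nabla\tilde p$ is symmetric with trace $1$, and hence equals $N\otimes N+O(\varepsilon)$. So on $B_{a_0/4}$ we have $\tilde p=(N\cdot x+s)N+O(\varepsilon)$ with $s$ small, and the leading term is lamellar there.

*Step 4: conclusion.* Let $x_0\in B_{R_0}$. If $x_0$ is within $a_0/8$ of a zero of $p^0$, we use Step 3. Otherwise $r\ge a_0/32$ on $B_{a_0/16}(x_0)$, provided $\delta\le a_0/32$, and we use Step 2. In both cases $p$ is within $C\varepsilon$ of a lamellar field in $L^1(B_{a_0/16}(x_0))$. Lemma 3.1, applied along chains of overlapping balls, shows that one of these fields serves for all of $B_{R_0}$. ∎

## 4. Application to the random problem of Alberti–Müller

### 4.1. The cell problem

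Let $0<\eta\le1/2$. The minimum of $E_\eta(\cdot,A)$ over admissible fields is a stationary superadditive function of the box $A$. It is bounded by $C|A|$ on lattice boxes. By the ergodic theorem of [AK] and assumption ii), the limit

$$\alpha(\eta)=\lim_{R\to\infty}R^{-n}\min_vE_\eta(v,Q_R)$$

exists almost surely and in mean, and it is deterministic. Testing with a lamellar field gives $\alpha(\eta)\le1$.

**Theorem 1.** *Assume i), ii) and iii), and let $\gamma$ be as in (1.2). There are $\eta_0,c,C>0$ such that, for $0<\eta\le\eta_0$,*

$$c\,\gamma\le1-\alpha(\eta)\le C\gamma .$$

The competitors which we construct are defined on all of $\mathbb R^n$. So the same bounds hold for the cell problem in the form $\inf_v\limsup_R$ used in [BSS].

We call *ground state* any family $(v_R)_{R\in\mathbb N}$ of admissible fields with $E_\eta(v_R,Q_R)=(\alpha(\eta)+o(1))R^n$. For an integer $\ell\ge1$, we measure the distance to lamellae at scale $\ell$ by

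$$D_\ell(v_R)=R^{-n}\sum_Q\ \inf_{p^*\text{ lamellar}}\int_Q|v_R-p^*| .$$

The sum runs over the cubes of the grid $\ell\mathbb Z^n$ which are contained in $Q_R$.

**Theorem 2.** *Under the same assumptions, let $0<\eta\le\eta_0$ and let $\lambda$ be as in (1.3). Almost surely, every ground state has the following properties.*

*a) For large $R$, $\ c\gamma\le R^{-n}E_0(v_R,Q_R)-1\le C\gamma$.*

*b) For every $\ell\ge1$, $\ \limsup_RD_\ell(v_R)\le C(\ell/\lambda)^{\min(n,2)}$.*

*c) If $n\le2$, then $\liminf_RD_\ell(v_R)\ge c$ for every $\ell\ge C\lambda$.*

In the proofs we may assume that $R$ is a multiple of any fixed integer. Indeed, if $R'\le R$ is the nearest such multiple, the restriction of $v_R$ to $Q_{R'}$ is again a ground state, and the discarded layer carries energy $o(R^n)$.

### 4.2. Verification of the hypotheses

For an admissible $v$ on $Q_R$, let

$$g_R(v)=R^{-n}E_0(v,Q_R)-1+C_0/R,$$

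where $C_0$ is a large dimensional constant. We take $L=2R$.

**Proposition 4.1.** *For large $R$ we have $g_R(v)\ge0$. If $g_R(v)\le g\le1$, there are $\psi^1,\dots,\psi^n$ such that $\psi^i\in\mathcal K_{Cg}$, with $x_i$ in the role of $t$, and*

$$\Big\langle\Big|\,|v|^2-\sum_i\Phi(\psi^i)\Big|\Big\rangle_{Q_R}\le C\sqrt g. \tag{4.1}$$

*Proof.* Let $\phi\in H_0^1(Q_R)$ solve $\Delta\phi=\operatorname{div}v$, and let $p=\nabla\phi$. Then $\int|v|^2=\int|p|^2+\int|v-p|^2$. Extend $\phi$ to $\mathbb T$ by odd reflections, which adds at most $CR^{n-1}$ to the interfacial energy. Proposition 3.1 gives

$$L^{-n}\Lambda(\mathbb T)+\langle|v-p|^2\rangle_{Q_R}\le Cg_R(v). \tag{4.2}$$

For each lattice point $y$, let $p_y=q(\theta_y)N_y$ be given by Proposition 3.2 on $B_{R_0}(y)$, and let $d_y=\Lambda(B_{R_1}(y))^{1/2}$. On each unit lattice cube, let $d$ be the sum of the $d_y$ over its vertices. Then $\|d\|^2\le Cg$. By Lemma 3.1, the parameters at the vertices of one cube agree up to sign and up to $O(d)$.

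Let $b_0=1/(2\sqrt n)$, and define a Lipschitz partition of unity on the sphere by

$$\chi_i(N)=\frac{(|N_i|-b_0)_+}{\sum_j(|N_j|-b_0)_+}.$$

Let $\zeta\ge0$ be smooth and supported in $(-1,1)^n$, with $\sum_y\zeta(\cdot-y)=1$. We describe $\psi=\psi^n$; the other fields are defined in the same way. Orient the parameters so that $N_y=(N_y',N_{y,n})$ has $N_{y,n}\ge0$, and set

$$\psi=\sum_y\zeta(\cdot-y)\,\chi_n(N_y)\,e^{i\pi\theta_y},\qquad k=\pi\sum_y\zeta(\cdot-y)\min\Big(1,\frac{N_{y,n}}{b_0}\Big)N_y' .$$

If two vertices of a cube agree only after a change of sign, then $N_{y,n}=O(d)$ at both, and their terms in these sums are $O(d)$. Hence on each cube, for any of its vertices $y$,

$$\psi=\chi_n(N_y)e^{i\pi\theta_y}+O(d),\qquad k=\pi\min\Big(1,\frac{N_{y,n}}{b_0}\Big)N_y'+O(d)\qquad\text{in }C^1. \tag{4.3}$$

When $\chi_n(N_y)\ne0$, the minimum equals $1$ and $h(\pi N_y')=\pi N_{y,n}$. So (2.2) holds with $Cd$ in place of $d$.

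Finally, (4.3) gives $\sum_i\Phi(\psi^i)=F(\theta_y)+O(d)=|p_y|^2+O(d)$. We also have

$$\big|\,|p|^2-|p_y|^2\big|\le3|p-p_y|+2(r^2-1)_+ .$$

Together with (4.2) and Proposition 3.2, this proves (4.1). ∎

Combining Propositions 2.2 and 4.1, we obtain the following for each small fixed $g$. Almost surely, for all large $R$ in the multiples of a suitable integer, and for all admissible $v$,

$$g_R(v)\le g\quad\Longrightarrow\quad\big|\langle\xi|v|^2\rangle_{Q_R}\big|\le C\Psi(g). \tag{4.4}$$

### 4.3. Lower and upper bounds

We first describe the competitors. Use coordinates $x=(x',z)$ with $z=e\cdot x$, where $e$ is given by iii). For even $\ell$, the *$\ell$-boxes* are the cells of the grid generated by $(0,\ell)^{n-1}\times(0,\ell^2)$.

**Lemma 4.1.** *Let $w$ be smooth, with $|w|\le1$, and vanish near the boundaries of the $\ell$-boxes. Suppose that its derivatives of orders one to three are sufficiently small. There is an admissible field $v$ on $\mathbb R^n$ such that, on each $\ell$-box $T$,*

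$$E_0(v,T)\le|T|(1+C\mathcal N),\qquad\big\langle\big|\,|v|^2-F(z+w)\big|\big\rangle_T\le C\sqrt{\mathcal N},$$

*where*

$$\mathcal N=\langle|\partial_zw|^2+|\Delta'w|^2\rangle_T+\sup_T\big(|\nabla'w|^4+|\nabla'\partial_zw|^2+|\Delta'\partial_zw|^2\big).$$

*Proof.* Let $\bar w(x',t)$ be the piecewise linear interpolant of $w$ in the last variable, with nodes $2\mathbb Z$. Set $\kappa=\partial_t\bar w$ and $a=\nabla'\bar w$. Define $t=t(x)$ by $z=t-\bar w(x',t)$. This change of variables preserves each box.

Let $P$ be a periodic primitive of $q$, and regard $A=P(t)\,a(x',t)$ as a Lipschitz function of $x$. Set

$$v=(v',v_n)=\big(\partial_zA,\ (1-\kappa)q(t)-\operatorname{div}'A\big).$$

The function $(1-\kappa)q(t)$ is continuous, because $q$ vanishes at the nodes. Hence $\operatorname{div}v=q'(t)=\pm1$. By the chain rule,

$$v'=\frac{qa+P\nabla'\kappa}{1-\kappa},\qquad v_n=(1-\kappa)q-P\Delta'\bar w-a\cdot v' .$$

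Let $\rho=|\kappa|+|\nabla'\kappa|+|\Delta'\bar w|+|a|^2$, so that $\langle\rho^2\rangle_T\le C\mathcal N$. When we expand $|v|^2$, the terms in $a\cdot\nabla'\kappa$ cancel, and we are left with

$$|v|^2=q^2(1-2\kappa-|a|^2)-2qP\,\Delta'\bar w+O(\rho^2). \tag{4.5}$$

Fix $x'$ and an odd integer $t_0$, and consider the cell $|t-t_0|<1$. In this cell $\kappa$ is constant, $a$ is affine in $t$, and $dz=(1-\kappa)dt$. The function $q^2$ is even about $t_0$, with integral $2/3$. Therefore

$$\int|v|^2dz=\frac23-2\kappa-\frac23|a(t_0)|^2+\int\big(-2qP\Delta'\bar w+O(\rho^2)\big)\,dt .$$

The interface $\{t=t_0\}$ contributes $\frac43\sqrt{1+|a(t_0)|^2}\le\frac43+\frac23|a(t_0)|^2$. The explicit terms add up to $2-2\kappa$, which is the height of the cell. The term containing $\Delta'\bar w$ integrates to zero in $x'$. This proves the first estimate.

For the second, (4.5) gives $|v|^2=F(t)+O(\rho)$. Moreover, $|t-z-w(x)|$ is bounded by the integral of $|\partial_zw(x',\cdot)|$ over the part of $[z-3,z+3]$ which lies in the box. ∎

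*Proof of Theorem 1.*

*Step 1: lower bound.* Let $(v_R)$ be a ground state, and write $g_R=g_R(v_R)$. Then

$$\alpha(\eta)-1=g_R+\eta\langle\xi|v_R|^2\rangle_{Q_R}+o(1). \tag{4.6}$$

Since $E_\eta\ge(1-\eta)E_0$ and $\alpha\le1$, we have $g_R\le2\eta+o(1)$. Let $g$ be the least number of the form $2^i\gamma$, $i\ge0$, with $g\ge g_R$. It takes finitely many values, so (4.4) applies. With (4.6) and $\alpha\le1$, it gives

$$g\le\gamma+2g_R\le\gamma+C\eta\Psi(g)+o(1).$$

In every dimension, $\eta\Psi(\gamma)$ is comparable to $\gamma$ and $\Psi(g)/\sqrt g$ is nonincreasing. So $\eta\Psi(g)\le C\sqrt{\gamma g}$. It follows that $g\le C\gamma$, and then (4.4) and (4.6) give $\alpha(\eta)\ge1-C\gamma$.

*Step 2: the gain at one scale.* Fix a nonzero $\zeta\in C_c^\infty((0,1)^n)$ with $0\le\zeta\le1$. For dyadic $\ell$, let $\zeta_T$ be its rescaling to the $\ell$-box $T$, and set

$$Z_T=\int\xi\,F'(z)\,\zeta_T,\qquad w_\ell=-\sum_T\operatorname{sign}(Z_T)\,\zeta_T ,$$

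with $\operatorname{sign}0=1$. Write $F'=\sum_mf_me^{im\pi z}$. Since $F'(z)=2z$ on $(-1,1)$, we have $f_1\ne0$.

As $\ell\to\infty$, the autocorrelation of $F'\zeta_T$, divided by $|T|$, converges boundedly to $\|\zeta\|_{L^2}^2\sum|f_m|^2e^{im\pi z}$. Hence

$$\frac{\mathbb EZ_T^2}{|T|}\longrightarrow\|\zeta\|_{L^2}^2\sum_m|f_m|^2S(m\pi e)>0 .$$

By (2.1), $\mathbb EZ_T^4\le C|T|^2$. Hölder's inequality then gives $\mathbb E|Z_T|\ge c|T|^{1/2}$. That is, for $\ell\ge\ell_0$,

$$\mathbb E\langle\xi F'(z)w_\ell\rangle_T\le-c\,\ell^{-(n+1)/2}. \tag{4.7}$$

For a displacement $w$, the remainder $\mathcal R=F(z+w)-F(z)-F'(z)w$ satisfies

$$|\mathcal R|\le w^2+C|w|\,\mathbf 1_{\{\operatorname{dist}(z,2\mathbb Z+1)\le|w|\}}. \tag{4.8}$$

In the next two steps, $w$ is a combination of the $w_\ell$, the box $T$ is a box of the largest scale used, and $\mathcal N$ stands for a deterministic upper bound. Lemma 4.1, stationarity and $\mathbb E\xi=0$ give

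$$\alpha(\eta)-1\le C\mathcal N+C\eta\sqrt{\mathcal N}+\eta\,\mathbb E\langle\xi F'(z)w\rangle_T+\eta\,\mathbb E\langle\xi\mathcal R\rangle_T. \tag{4.9}$$

*Step 3: upper bound for $n\le2$.* Take $w=\delta w_\ell$ with $\delta\le1$, so that $\mathcal N\le C\ell^{-4}$. On $T$, the remainder $\mathcal R$ is one of two deterministic functions. By (4.8), each has $L^2$ norm at most $C\delta^{3/2}|T|^{1/2}$. So (2.1) gives $\mathbb E|\langle\xi\mathcal R\rangle_T|\le C\delta^{3/2}\ell^{-(n+1)/2}$.

Fix $\delta$ small enough for this to be absorbed by (4.7). The term $C\eta\ell^{-2}$ in (4.9) is also absorbed for large $\ell$, because $n\le2$. Thus

$$\alpha(\eta)-1\le C\ell^{-4}-c\,\eta\,\ell^{-(n+1)/2}.$$

We choose $\ell$ comparable to a large multiple of $\eta^{-2/(7-n)}$, and obtain $\alpha(\eta)-1\le-c\,\eta^{8/(7-n)}=-c\gamma$.

*Step 4: upper bound for $n=3$.* Take

$$w=\delta\eta\sum_{\ell_0\le\ell\le\eta^{-1/4}}\ell^2w_\ell .$$

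The number $J$ of dyadic scales in this sum is comparable to $|\log\eta|$. The functions $W_\ell=\ell^2w_\ell$ satisfy $|\partial_z^i\nabla'^jW_\ell|\le C_{ij}\ell^{2-2i-j}$. For $\ell<\ell'$, moving all derivatives onto $W_{\ell'}$ gives

$$|\langle\partial_zW_\ell\,\partial_zW_{\ell'}\rangle_T|+|\langle\Delta'W_\ell\,\Delta'W_{\ell'}\rangle_T|\le C(\ell/\ell')^2 .$$

Therefore $\mathcal N\le C\delta^2\eta^2J+C\eta^2$. Since $|w|\le C\eta^{1/2}$, (4.8) gives $\langle|\mathcal R|\rangle_T\le C\eta$. By (4.7), each scale contributes at most $-c\delta\eta^2$ to the linear term of (4.9). Thus

$$\alpha(\eta)-1\le(C\delta^2-c\delta)\,\eta^2J+C\eta^2\sqrt J .$$

This is at most $-c\gamma$ when $\delta$ is fixed small and $\eta$ is small.

*Step 5: upper bound for $n\ge4$.* Let $V\in C_c^\infty((0,4)^n;\mathbb R^n)$ be divergence free, with $V\cdot e\not\equiv0$. Let $V_T$ be its translates by $4\mathbb Z^n$, and let $Z_T'=\int\xi\,q(z)\,V_T\cdot e$. Since $S>0$ a.e., we have $\mathbb E|Z'_T|>0$. The field

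$$v=q(z)e-\delta\eta\sum_T\operatorname{sign}(Z_T')\,V_T$$

has the same divergence as $q(z)e$. Each $V_T$ is orthogonal to $q(z)e$, which is a gradient. So the mean energy of $v$ per unit volume is at most $1-c\delta\eta^2+C\delta^2\eta^2$. Taking $\delta$ small finishes the proof. ∎

### 4.4. The mesoscale

*Proof of Theorem 2.*

*Step 1: the excess energy.* The bound $g_R\le C\gamma$ was obtained in the proof of Theorem 1. By (4.6), Theorem 1 and $g_R\ge0$, we have for large $R$

$$\big|\langle\xi|v_R|^2\rangle_{Q_R}\big|\ge c\gamma/\eta\ge c\Psi(\gamma). \tag{4.10}$$

Since $\Psi(\delta\gamma)\le C\delta^{1/4}\Psi(\gamma)$ for $\delta\le1$, (4.4) excludes $g_R\le\delta\gamma$ for a small fixed $\delta$. This proves a).

From now on $g=C\gamma$, with $C$ large enough that the fields $\psi^i$ of Proposition 4.1 belong to $\mathcal K_g$.

*Step 2: order below $\lambda$.* Join two lattice points $y_0,y$ of an $\ell$-cube $Q$ by a lattice path $\Gamma$ which changes one coordinate after another. By Lemma 3.1, the direction changes along $\Gamma$ by at most $C\sum_\Gamma d_{y'}$. Consequently

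$$|p_y-p_{y_0}|\le C\ell\sum_{y'\in\Gamma}d_{y'}\quad\text{on }B_{R_0}(y).$$

If $n=1$ the direction is fixed, and the factor $\ell$ is absent. The average of $\sum_\Gamma d_{y'}$ over all pairs $(y_0,y)$ is at most $C\ell\langle d\rangle_Q$. Choosing $y_0$ suitably in each cube and using (4.2), we obtain $D_\ell(v_R)\le C\ell^{\min(n,2)}\sqrt g$. This is b).

*Step 3: an ordered field belongs to a small net.* Let $n\le2$, and write $\ell=Kg^{-1/2}$ if $n=1$ and $\ell=Kg^{-1/4}$ if $n=2$, with $K\ge1$. Suppose that $D_\ell(v_R)\le\delta^2$ for arbitrarily large $R$. Here $\delta$ is a small constant, and $\eta$ is small in terms of $\delta$. Let $\psi$ be one of the $\psi^i$, and choose $j$ with $\delta/4<4^j\sqrt g\le\delta$.

We claim that $\psi$ is within $C\delta$ of a deterministic set $\mathcal C^\flat$ such that

$$\log\#\mathcal C^\flat\le h_\flat^2L^n,\qquad h_\flat^2=C\,\Psi(g)^2\,\frac{\log(K/\delta)}{\delta K}. \tag{4.11}$$

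On each $\ell$-cube $Q\subset Q_R$, let $p_Q$ be a best lamellar approximation of $v_R$. We reflect these fields to all of $\mathbb T$. Let $\psi^\flat$ be the corresponding piecewise plane wave $\chi_i(N_Q)e^{i\pi\theta_Q}$. By Lemma 3.1 and (4.3), on each unit lattice cube $U\subset Q$,

$$|\psi-\psi^\flat|\le C\min\{1,\ d+\|p-p_Q\|_{L^1(U)}\}.$$

The right-hand side is constant on unit cubes, and its mean square is at most $C(\delta^2+\sqrt g)\le C\delta^2$.

If $n=1$, we round the complex amplitude of $\psi^\flat$ on each interval to a grid of mesh $\delta$. This gives $\log\#\mathcal C^\flat\le C(L/\ell)\log(1/\delta)$, which implies (4.11).

If $n=2$, we choose the offset $\tau$ of the slices $\Sigma_j$ so that

$$\|\psi-\psi^\flat\|_j\le C\delta,\qquad\|(\nabla'-ik)\psi\|_j+\|\nabla'k\|_j\le C\sqrt g .$$

The grid cuts $\Sigma_j$ into $L^2/(4^j\ell)$ intervals $I$ of length $\ell$. Apply Lemma 2.2 to $k$ at scale $\ell$, and average the resulting net point on each $I$. By Poincaré's inequality we obtain a function $k^*$, constant on each $I$, such that

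$$\|(\nabla'-ik^*)\psi\|_j\le C\ell\sqrt g=CK^2/\ell .$$

For large $L$, the logarithm of the number of possible $k^*$ is at most $CL^2/(4^j\ell)$.

On $I$, the function $\psi^\flat$ is a multiple of some $e^{ik_Ix'}$, where $x'$ is measured from the left endpoint. Replace it by the orthogonal projection $a_Ie^{ik_Ix'}$ of $\psi$, which does not increase the error. Integration by parts gives

$$|a_I|\,|k_I-k^*_I|\le\frac2\ell+\langle|(\nabla'-ik_I^*)\psi|\rangle_I .$$

So we may set $a_I=0$ whenever $|k_I-k_I^*|>K^2/(\delta\ell)$, at the cost of an error $C\delta$ in $\|\cdot\|_j$. On the other intervals, we round $k_I-k_I^*$ to a grid of mesh $\delta/\ell$ and $a_I$ to a grid of mesh $\delta$. This leaves at most $(K/\delta)^C$ choices per interval.

Finally we apply $I_j$. By (2.5), $\|\psi-I_j\psi\|\le C4^j\sqrt g\le C\delta$. Since $1/(4^j\ell)\le Cg^{3/4}/(\delta K)$, the claim follows.

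*Step 4: conclusion.* Apply Lemma 2.3 to the sets $\mathcal C_0,\dots,\mathcal C_j,\mathcal C^\flat$. By (2.4), (4.1) and (4.11),

$$\big|\langle\xi|v_R|^2\rangle_{Q_R}\big|\le C\,2^{j(3-n)/2}\sqrt g+Ch_\flat\le C\Psi(g)\Big(\delta^{1/4}+\sqrt{\frac{\log(K/\delta)}{\delta K}}\Big).$$

If $\delta$ is small and $K\ge K_0(\delta)$, this contradicts (4.10). Hence $\liminf_RD_\ell(v_R)\ge\delta^2$ for every $\ell\ge C\lambda$, which is c). ∎
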